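# Beyond even partitions in plethysms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürgisser, Christandl and Ikenmeyer proved that, for even m, every partition of km with at most k parts and no odd part occurs in Sym^k(Sym^m V). For even m ≥ 4 we allow odd parts, up to a bound that is sharp apart from a constant depending on m. In particular, every partition of N = km that fits in a square of side c_m N^{1−1/m} occurs, and this exponent is optimal. We also prove that for every fixed m ≥ 3, even or odd, almost all partitions of km occur.

## 1. Introduction

Fix m. A partition λ of km *occurs* if the Schur module S_λV is a constituent of Sym^k(Sym^m V), where V is a complex vector space of dimension at least ℓ(λ). Let 𝒮 be the set of partitions that occur for some k ≥ 0. The condition ℓ(λ) ≤ k is necessary.

### Known results

Weintraub [W] conjectured the following statement, and Manivel [M] proved it asymptotically. Call a partition *even* if all its parts are even.

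**Theorem (Bürgisser–Christandl–Ikenmeyer [BCI]).** *If m is even, every even partition λ of km with ℓ(λ) ≤ k occurs.*

Manivel and Michałek [MM] gave a constructive proof. The theorem covers a fraction e^{−Θ(√N)} of the partitions of N = km.

Later results on partitions with odd parts concern special regimes:

- partitions with a very long first row (Bürgisser–Ikenmeyer–Panova [BIP]);
- occurrence after stretching (Bürgisser–Hüttenhain–Ikenmeyer [BHI]);
- dominance-extremal constituents (Paget–Wildon [PW]);
- vanishing for shapes near hooks (Giannelli [G]).

Deciding occurrence is NP-hard (Fischer–Ikenmeyer [FI]), so no simple exact criterion is expected. I know of no earlier result showing, for any fixed m, that a positive proportion of all partitions occur.

### New results

Let odd(λ) be the number of odd parts of λ, and put

$$\operatorname{cap}_C(\lambda)=\sum_{i:\ \lambda_i\ge C}\min(\lambda_i,\ i^{\,m-2}).$$

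**Theorem A.** *For every even m ≥ 4 there is a constant C = C(m) such that a partition λ of km occurs whenever*

$$C\cdot\operatorname{odd}(\lambda)\ \le\ \min\{\,k-\ell(\lambda),\ \operatorname{cap}_C(\lambda)\,\}.$$

The case odd(λ) = 0 is the theorem of [BCI]. Both terms in the minimum are sharp up to a constant factor (§4.3).

**Corollary B.** *For every even m ≥ 4 there is c = c(m) > 0 such that every partition λ of N = km with λ₁, ℓ(λ) ≤ cN^{1−1/m} occurs. This is false if c is replaced by a sufficiently large constant.*

**Theorem C.** *For every fixed m ≥ 3, the proportion of partitions of km that occur tends to 1 as k → ∞.*

For m = 2 exactly the even partitions occur, so all three statements fail there. Theorem C says that almost every irreducible representation of 𝔖_{km} has a nonzero vector fixed by 𝔖_m ≀ 𝔖_k. The analogue for Sylow 2-subgroups is due to Law and Okitani [LO].

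The constants are not made explicit. For odd m we prove only Theorem C.

## 2. Preliminaries

Write λ′ for the conjugate partition, λ+μ for the componentwise sum, and λ∪μ for the union of the multisets of parts. We use the classical duality [Mac, I.8, Ex. 1]:

**(D)** λ occurs if and only if λ′ labels a constituent of Sym^k(Λ^m V) for m even, or of Λ^k(Λ^m V) for m odd, with dim V large.

In a polynomial ring, a product of highest weight vectors is a highest weight vector. Hence **𝒮 is closed under +**. By (D), **𝒮 is also closed under ∪ when m is even**. Cutting diagrams by such semigroup properties follows [BIP] and Luo–Sellke [LS].

*Until the end of §4, m ≥ 4 is even.*

Let X be the space of forms p of degree m on V. Then ℂ[X] = ⊕_k Sym^k(Sym^m V), with action (gP)(p) = P(p∘g). Split V = E⊕F, with coordinates x₁,…,x_t on E and y₁,y₂,… on F, where dim F is large. Write

$$p=p_0+p_1+\dots+p_m,\qquad p_1=\sum_j y_jq_j(x),$$

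where p_r has degree r in y. The q_j lie in a space of dimension

$$B(t)=\binom{t+m-2}{m-1}\le t^{m-1}.$$

Put b(t) = B(t) − t.

For ξ ∈ Hom(F,E) let u_ξ(x,y) = (x+ξy, y). Replacing p by p∘u_ξ fixes p₀ and replaces q_j by q_j + Σ_i ξ_{ij}∂_ip₀. A highest weight vector for GL(V) is the same as a highest weight vector for GL(E)×GL(F) that is invariant under all u_ξ. We write weights as (α;β), where α has t entries.

The next lemma is the sum-of-squares argument of [BCI], applied to two sets of variables.

**Lemma 2.1.** *Let α, β be even partitions with |α|+|β| = km, ℓ(α) ≤ min(k,t) and ℓ(β) ≤ k. Then there is a highest weight vector for GL(E)×GL(F) of weight (α;β) that depends only on p₀, p₂, p₄,…, p_m.*

*Proof.* Choose integers b₁,…,b_k in [0, m/2] that differ by at most one and have sum |β|/2. Put a_i = m/2 − b_i. Then α/2 dominates (a_i) and β/2 dominates (b_i). By Young's rule, ⊗_i(Sym^{a_i}E ⊗ Sym^{b_i}F) contains a highest weight vector f of weight (α/2; β/2) with real coefficients.

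View f as a polynomial in k vectors of V*. Then Σ_{σ∈𝔖_k}(σf)² is nonzero, being a sum of squares of nonzero real polynomials. It is a highest weight vector of weight (α;β) in Sym^k(⊕_r Sym^{m−2r}E ⊗ Sym^{2r}F). ∎

Define the *excess* ex(λ) = |λ| − mℓ(λ). It is additive under ∪, and equals m(k−ℓ(λ)) when |λ| = km. The case β = ∅ of Lemma 2.1 is the theorem of [BCI]: an even partition with size divisible by m and ex ≥ 0 lies in 𝒮.

## 3. Absorbing partitions

Call (σ;ρ) a *seed* if it is the weight of a GL(V) highest weight vector that depends only on p₀ and p₁. Sums of seeds are seeds. Every element of 𝒮 with at most t parts is a seed. Littlewood–Richardson coefficients are written c^γ_{ρβ}.

**Lemma 3.1 (extension).** *Let λ = (α;γ) have at least t parts, with m dividing |λ| and γ₁ ≤ w. Suppose that*

$$\alpha=\sigma+\alpha^\circ+((mtw)^t),\qquad c^{\gamma}_{\rho\beta}>0,$$

*where (σ;ρ) is a seed and α°, β are even partitions. If ex(λ) ≥ |σ|+|ρ|+mt²w, then λ ∈ 𝒮.*

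*Proof.* We use a Tschirnhaus transformation in several variables.

*Step 1: a slice.* Let Ω(p₀) be a highest weight vector of weight (m^t), which exists by Lemma 2.1. Differentiating Ω(p₀∘g) = det(g)^mΩ(p₀) gives

$$d\Omega_{p_0}(x_a\partial_ip_0)=m\,\delta_{ai}\,\Omega(p_0).$$

Hence, if Ω(p₀) ≠ 0, exactly one of the forms p∘u_ξ lies in the slice

$$Z=\{p:\ d\Omega_{p_0}(x_aq_j)=0\ \text{ for all }a,j\}.$$

Call this form p̃. It is given by ξ_{aj} = −dΩ_{p₀}(x_aq_j)/(mΩ(p₀)). The map p ↦ p̃ is invariant under all u_ξ. It commutes with GL(E)×GL(F), because this group preserves Z and normalizes the u_ξ.

*Step 2: a function that is nonzero on the slice.* The seed vector generates a GL(F)-module M₁ ≅ S_ρF of u_ξ-invariant functions of p₀ and p₁.

The excess hypothesis says that |α°|+|β| = k′m with k′ ≥ ℓ(λ) ≥ max(t, ℓ(β)). So Lemma 2.1 gives a vector of weight (α°;β). It generates a GL(F)-module M₂ ≅ S_βF of functions not involving p₁.

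Fix a generic p₀. Since M₁ and M₂ are irreducible, each restricts injectively to the set of forms with this p₀. The part of Z with this p₀ is the product of a linear space of p₁'s and the space of all (p₂,…,p_m). The module M₁ restricts injectively to the first factor, by u_ξ-invariance. The module M₂ restricts injectively to the second. So multiplication embeds M₁⊗M₂ in the functions on this product.

As c^γ_{ρβ} > 0, we obtain a GL(E)×GL(F) highest weight vector P of weight (σ+α°; γ) such that P(p̃) is not identically zero.

*Step 3: clearing denominators.* Taking the part of P(p∘u_ξ) of degree d in ξ extends to a GL(F)-equivariant map

$$S_\gamma F\to\mathbb C[X]\otimes \operatorname{Sym}^d(E^*\otimes F).$$

Suppose this map is nonzero. Since ℂ[X] is a polynomial GL(F)-module, the Cauchy formula and the Littlewood–Richardson rule give a partition of d that has at most t parts and is contained in γ. Hence d ≤ tw.

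Therefore Ω(p₀)^{tw}P(p̃) is a nonzero polynomial. It is a GL(V) highest weight vector of weight λ. ∎

Seeds of bounded size come from the standard generic-stabilizer argument.

**Lemma 3.2.** *Let t ≥ 4 and ℓ(ρ) ≤ b(t). There is L with the following property. Every partition α with t parts, α_t ≥ L and m dividing |α|+|ρ| can be written as σ+mδ, where δ is a partition, (σ;ρ) is a seed and σ₁ ≤ L.*

*Proof.* Every α has the form τ+mδ with 0 ≤ τ_i−τ_{i+1} < m for i ≤ t, where τ_{t+1} = 0. There are finitely many such τ. So it suffices to show that if m divides |τ|+|ρ|, then (τ+((mM)^t); ρ) is a seed for some M ≥ 0.

Let X° be the affine variety of forms p₀ on E with nonzero discriminant. By Matsumura–Monsky [MaMo], a smooth hypersurface of degree m ≥ 3 in t ≥ 4 variables has a finite group of linear automorphisms, and this group is trivial for a generic one. So all GL(E)-orbits in X° have the same dimension, and are therefore closed. Moreover, some p₀* ∈ X° has as its stabilizer the scalars ζ with ζ^m = 1.

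Define

$$\Psi(p)=\bigotimes_{c=1}^{\rho_1}\big(\partial_1p_0\wedge\dots\wedge\partial_tp_0\wedge q_1\wedge\dots\wedge q_{\rho'_c}\big).$$

Its values lie in Y = ⊗_c Λ^{t+ρ′_c}(Sym^{m−1}E*). The map Ψ is invariant under the u_ξ and has weight ρ under the upper triangular subgroup of GL(F). It is GL(E)-equivariant once the substitution action on Y is twisted by det^{ρ₁}. The partial derivatives of p₀* are independent and t+ℓ(ρ) ≤ B(t). So p₀* extends to a form p* with Ψ(p*) ≠ 0.

Let GL(E) act on Y′ = (S_τE)* by substitution, and let v_τ ∈ S_τE be a highest weight vector. A scalar ζ with ζ^m = 1 acts on Y by ζ^{−|ρ|} and on Y′ by ζ^{|τ|}. These agree. Thus every linear map Y → Y′ is the value at p₀* of an equivariant map from the orbit of p₀* to Hom(Y,Y′). Since the orbit is closed and GL(E) is reductive, this map extends to an equivariant regular map A: X° → Hom(Y,Y′).

Choose A so that the function

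$$p\mapsto\langle A(p_0)\Psi(p),\,v_\tau\rangle$$

is nonzero at p*. This function is a rational highest weight vector of weight (τ;ρ). A power of the discriminant of p₀ clears its denominator. All t entries of the weight of the discriminant equal m(m−1)^{t−1}, so we obtain the required seed. ∎

**Definition.** A partition π is *Q-absorbing* if π ∈ 𝒮, and π∪β ∈ 𝒮 for every even partition β that has all parts less than m, size divisible by m, and ex(π∪β) ≥ Q.

A Q-absorbing partition is also Q′-absorbing for all Q′ ≥ Q.

**Lemma 3.3.** *Let 4 ≤ t ≤ n ≤ B(t). There is L(t,n) such that every partition π with at most n parts, size divisible by m and π_t ≥ L(t,n) is L(t,n)-absorbing.*

*Proof.* Fix n and use downward induction on t. Put L′ = L(t+1,n) if t < n, and L′ = 1 if t = n. If π_{t+1} ≥ L′, we are done by induction.

Otherwise ρ = (π_{t+1}, π_{t+2},…) lies in a finite set, and ℓ(ρ) ≤ b(t). Put w = max(L′,m). For large π_t, Lemma 3.2 gives

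$$(\pi_1,\dots,\pi_t)=\sigma+m\delta+((mtw)^t)$$

with (σ;ρ) a seed of bounded size. Then Q = |σ|+|ρ|+mt²w is bounded, and ex(π) ≥ π_t − mn ≥ Q for large π_t. Lemma 3.1 with γ = ρ∪β shows that π is Q-absorbing. ∎

A *bundle* is a collection of m parts that are congruent modulo m. Its size is divisible by m. Any collection of parts can be split into bundles with fewer than m² parts left over.

Put W = max(m, L(m,m)). Call a part *long* if it is at least W, and *short* otherwise. Every bundle of long parts is W-absorbing.

**Lemma 3.4.** *There is K ≥ W with the following property. Let t be a positive multiple of m!, so that m divides both t and b(t). Let α consist of t/m bundles of parts that are at least Kt^{m−2}. Let γ consist of b(t)/m bundles of short odd parts. Then α∪γ is Kt^{m−1}-absorbing.*

*Proof.* The determinant ∂₁p₀∧…∧∂_tp₀∧q₁∧…∧q_{b(t)} is a highest weight vector of degree B(t). It gives a seed ((M^t); (1^{b(t)})) with Mt+b(t) = mB(t). In particular M ≤ mt^{m−2}.

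For large K we can write

$$\alpha=(M^t)+\tau+m\delta+((mtW)^t),$$

where δ is a partition, W ≤ τ_t < W+m, and 0 ≤ τ_i−τ_{i+1} < m for i < t. Since τ_i ≡ α_i−M (mod m), the partition τ is a union of bundles of long parts. So τ ∈ 𝒮, and (τ+(M^t); (1^{b(t)})) is a seed.

The partition γ, with any even parts added to it, arises from an even partition by adding a vertical strip of b(t) boxes. By Pieri's rule, Lemma 3.1 applies with w = W whenever the excess is at least

$$Q=|\tau|+mB(t)+mt^2W=O(t^{m-1}).$$

The implied constant does not depend on K. For large K we have Q ≤ Kt^{m−1} − mB(t) ≤ ex(α∪γ), and the lemma follows. ∎

## 4. Theorem A and its sharpness

### 4.1 Proof of Theorem A

By Lemma 2.1 we may assume odd(λ) ≥ 1. We distribute all the odd parts among absorbing partitions, which we call *blocks*.

**Constants.** Every integer s ≥ 0 can be written as

$$s=\sum_i b(u_i)+s',\qquad 0\le s'<b(m!),\qquad \sum_iu_i\le K's^{1/(m-1)},\tag{1}$$

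where the u_i are positive multiples of m! and K′ = K′(m). To see this, repeatedly subtract the largest possible b(u). Since b(u) ≍ u^{m−1}, the remainders decrease geometrically.

Put n₀ = 4m²+b(m!), and choose T ≥ 4 with b(T) ≥ n₀. Choose t_* large in terms of all the constants so far, including L(T,T+n₀). Finally, choose C ≥ Kt_*^{m−1} sufficiently large.

**Step 1: groups of rows.** Cut the rows of λ, from the top, into consecutive groups. If i rows have been used, the next group has t rows, where t is maximal with λ_{i+t} ≥ Kt^{m−2}. We take t = 0 if there is no such t ≥ 1. The group sizes satisfy t₁ ≥ t₂ ≥ …. Let t₁,…,t_r be those that are at least t_*.

All rows below group j have length less than K(t_j+1)^{m−2}. In particular, rows below group r+1 are shorter than C. Hence

$$C\operatorname{odd}(\lambda)\le\operatorname{cap}_C(\lambda)\le t_1^{m-1}+\sum_{j=1}^rt_{j+1}K(t_j+1)^{m-2}.$$

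This forces r ≥ 1 and

$$\sum_{j\le r}t_j^{m-1}\ \ge\ \frac{C\operatorname{odd}(\lambda)}{1+2^mK}.\tag{2}$$

Set aside T rows of the first group. Bundle the other rows within each of the groups 1,…,r. At least t_j/2 rows of group j then lie in bundles.

**Step 2: short odd parts.** Bundle the short odd parts, and process the groups j = 1,…,r in turn. For group j, let s be the smaller of ⌊(t_j/2K′)^{m−1}⌋ and the number of bundled short odd parts not yet used. Write s as in (1), so that Σu_i ≤ t_j/2. For each i, form a block as in Lemma 3.4 from u_i rows of group j and b(u_i) short odd parts.

Each group either leaves fewer than b(m!) bundled short odd parts unused, or uses at least ½(t_j/2K′)^{m−1} of them. By (2) and the choice of C, fewer than b(m!) remain at the end.

**Step 3: the other parts.** Among the parts neither used nor set aside, bundle separately:

- the long odd parts;
- the even parts that are at least m;
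- the even parts that are less than m.

Each bundle of long odd parts is a block. Let ν be the union of these even bundles.

Fewer than n₀ parts are now left over. Together with the T rows set aside, they form one last block. Its size is divisible by m, since everything else lies in bundles. Its T-th part is at least Kt_*^{m−2}, so it is L(T,T+n₀)-absorbing by Lemma 3.3.

We now have λ = π₁∪…∪π_h∪ν, where ν is even and π_j is Q_j-absorbing. For each block except the last, Q_j+m² is at most a constant times the number of its odd parts. For the last block it is at most a constant. These constants do not depend on C. So for large C,

$$\sum_j(Q_j+m^2)\ \le\ mC\operatorname{odd}(\lambda)\ \le\ \operatorname{ex}(\lambda).\tag{3}$$

**Step 4: distributing the excess.** Move bundles of parts less than m from ν into blocks, as long as the receiving block j still has excess at least Q_j after the move. Each move lowers that block's excess by less than m². All the resulting blocks lie in 𝒮.

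When no move is possible, there are two cases. If ν has no parts less than m, then ex(ν) ≥ 0. Otherwise every block j has excess less than Q_j+m², and ex(ν) ≥ 0 by (3). In both cases ν ∈ 𝒮 by Lemma 2.1. Since 𝒮 is closed under ∪, we get λ ∈ 𝒮. ∎

### 4.2 Proof of Corollary B

Take c = 1/(m(C+1)). Then (C+1)ℓ(λ) ≤ k, so C·odd(λ) ≤ k−ℓ(λ).

The rows with i ≤ N^{1/m} contain at most cN boxes. The rows shorter than C contain at most CcN boxes. The other rows therefore contain at least N/2 boxes, and each of them satisfies min(λ_i, i^{m−2}) ≥ λ_iN^{−1/m}. So cap_C(λ) ≥ N^{1−1/m}/2 ≥ Cℓ(λ), and Theorem A applies. Optimality is shown next. ∎

### 4.3 Sharpness

**Proposition 4.1.** *Suppose that the partition λ of km occurs.*

1. *At most cap₃(λ) parts of λ equal 1.*
2. *If all parts of λ are at least m−2, then odd(λ) ≤ m²(k−ℓ(λ)).*

*Proof.* (1) Let t be maximal with λ_t ≥ max(3, t^{m−2}), or t = 0 if there is no such index. Put γ = (λ_{t+1}, λ_{t+2},…). Then S_γF occurs in ℂ[X].

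Apply the Cauchy formula to the functions of p₁. It shows that S_γF occurs in a tensor product of some S_κF, with ℓ(κ) ≤ B(t), and some number f of factors Sym^rF with r ≥ 2. Thus ℓ(γ) ≤ ℓ(κ)+f and |γ| ≥ ℓ(κ)+2f, which gives

$$\sum_{t<i\le\ell(\lambda)}(2-\lambda_i)\ \le\ B(t)=\sum_{i\le t}\binom{i+m-3}{m-2}\ \le\ \sum_{i\le t}i^{m-2}.$$

So the number of 1's is at most Σ_{i≤t} i^{m−2} + Σ_{i>t, λ_i≥3} λ_i, which equals cap₃(λ).

(2) By (D), there is a highest weight vector of weight λ′ in Sym^k(Λ^m(E⊕F)), where we take dim E = m−2. It has degree (m−2)ℓ(λ) in E. So in each of its monomials, all but at most (m−2)(k−ℓ(λ)) factors lie in Λ^{m−2}E⊗Λ²F.

Its GL(F)-weight, the conjugate of (λ_i−m+2)_i, therefore occurs in Sym(Λ²F)⊗F^{⊗d} for some d ≤ m²(k−ℓ(λ)). The constituents of Sym(Λ²F) have even columns, so odd(λ) ≤ d. ∎

We may assume C ≥ 2m. The proposition has three consequences.

- **The capacity term.** Let μ be any even partition with all parts at least C, and let m divide |μ|+s. By Theorem A, μ∪(1^s) occurs if s ≤ cap_C(μ)/(2m(C+1)). By (1), it does not occur if s > cap_C(μ).
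- **The term k−ℓ.** Let λ have all parts at least m−2 and satisfy C·odd(λ) ≤ cap_C(λ). Appending m/2 parts equal to m−2 lowers k−ℓ by one and changes neither odd nor cap_C. The resulting partitions occur while k−ℓ ≥ C·odd(λ), and do not occur once k−ℓ < odd(λ)/m².
- **The exponent in Corollary B.** Put s = mt^{m−1}. By (1), the partition (s^t, 1^s) of N = s(t+1) does not occur. Its first row and first column have length O(N^{1−1/m}).

## 5. Proof of Theorem C

Now let m ≥ 3 be arbitrary. Implied constants depend only on m. We grow a partition inside 𝒮, m boxes at a time, starting from a staircase.

The box s = (i,j) has content c(s) = j−i. Put d(s,t) = 1+|c(s)−c(t)|. A *corner* is a removable box. Let [μ] be the Specht module, of dimension f^μ, and let H_k = 𝔖_m ≀ 𝔖_k. By Schur–Weyl duality, a partition μ of km lies in 𝒮 if and only if [μ] has a nonzero H_k-fixed vector.

For a corner t of μ and a box s, define

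$$\omega_\mu(t)=|\mu|\,\frac{f^{\mu-t}}{f^\mu},\qquad U_\mu(s)=\sum_{t\text{ corner of }\mu}\frac{\omega_\mu(t)}{d(s,t)}.$$

The weights ω_μ(t) sum to |μ|. After normalization they form Kerov's cotransition measure.

### 5.1 Adding m boxes

**Lemma 5.1.** *Let μ ∈ 𝒮 be nonempty. Let s be an addable box, and let Y be a set of D ≥ m other addable boxes. Add to μ the box s and a uniformly random (m−1)-subset of Y. The probability that the result is not in 𝒮 is O(U_μ(s)(log D/D)²).*

*Proof.* Put n = |μ| = km. Let S be the set of added boxes and ν the resulting partition. We use Young's orthonormal basis (v_T), for straight and skew shapes. The transposition s_a = (a, a+1) acts by

$$s_av_T=\frac1\Delta\, v_T+\sqrt{1-\frac1{\Delta^2}}\;v_{s_aT},\tag{4}$$

where Δ ≠ 0 is the content of the box of a+1 minus the content of the box of a.

*Step 1: a criterion.* Let v ∈ [μ] be an H_k-fixed unit vector. It is symmetric in the last m letters, so v = Σ_κ v_κ⊗e_κ. Here μ/κ runs over horizontal strips of m boxes, v_κ ∈ [κ], and e_κ is a unit vector spanning the 𝔖_m-fixed line of [μ/κ]. Let e ∈ [ν/μ] be an 𝔖_m-fixed unit vector. Then u = v⊗e ∈ [ν] is fixed by H_k×𝔖_m.

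Let τ_j exchange the j-th and (k+1)-st sets of m letters, preserving their order. The vector u+Σ_{j≤k}τ_ju is H_{k+1}-fixed, so it vanishes if ν ∉ 𝒮. The τ_j are conjugate under H_k. Hence

$$\nu\notin\mathcal S\ \Longrightarrow\ k\,|\langle u,\tau_ku\rangle|=1.\tag{5}$$

*Step 2: the matrix element.* Write τ_k as a product of m² adjacent transpositions of the last 2m letters. Apply it to a tableau of shape ν/κ whose first m entries fill μ/κ, and expand by (4). Consider a term that ends at another tableau of this kind.

Mark the first m letters, and let each transposition act on the set of marked letters as well. When the second term of (4) is chosen, the marks stay in the same boxes. When the first term is chosen, at most one mark moves. It moves by content distance |Δ|, and the coefficient has modulus at most 2/(1+|Δ|).

The marks start on μ/κ and end on S. Since d(x,z) ≤ d(x,y)d(y,z), the term is O(Π_{x∈S} 1/d(x,πx)) for some bijection π: S → μ/κ. The numbers of terms and of tableaux are bounded, so

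$$|\langle u,\tau_ku\rangle|=O\Big(\sum_\kappa\|v_\kappa\|^2\sum_{\pi:S\to\mu/\kappa}\ \prod_{x\in S}\frac1{d(x,\pi x)}\Big).$$

Addable boxes have distinct contents, so Σ_{y∈Y}1/d(y,t) = O(log D) for every box t. Averaging over the random subset gives

$$\mathbb E\,|\langle u,\tau_ku\rangle|=O\Big(\Big(\frac{\log D}{D}\Big)^{m-1}\sum_\kappa\|v_\kappa\|^2\sum_{t\in\mu/\kappa}\frac1{d(s,t)}\Big).\tag{6}$$

Each box of μ/κ is within distance m of the last box in its row, and that box is a corner of μ. At the cost of a constant factor, we may therefore restrict the last sum to corners of μ.

*Step 3: the corners.* For a corner t, let E_t be the orthogonal projection of [μ] onto the span of the tableaux with n in box t. It commutes with 𝔖_{n−1}. So the sum of its conjugates by representatives of 𝔖_n/𝔖_{n−1} is a scalar, and taking traces shows that this scalar is ω_μ(t). Since H_k is transitive, the representatives can be chosen in H_k. Thus ‖E_tv‖² = ω_μ(t)/n.

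If T and s_aT are both standard of shape μ/κ, then |Δ| ≥ 2. By (4), their coefficients in e_κ have ratio √((Δ−1)/(Δ+1)), which lies between 1/√3 and √3. There are at most m! standard tableaux of this shape, and such moves connect them. So all coefficients of e_κ are bounded away from zero.

Any corner of μ lying in μ/κ can hold the largest entry. Consequently

$$\sum_{\kappa:\ t\in\mu/\kappa}\|v_\kappa\|^2=O(\|E_tv\|^2)=O(\omega_\mu(t)/n).$$

Insert this in (6). The lemma follows from (5), Markov's inequality and m−1 ≥ 2. ∎

**Lemma 5.2.** *Let t = (i,j) be a corner of μ, let η > 0, and let h ≥ 0 be an integer. If μ_a−μ_i ≥ η(i−a)−h for all a < i, then*

$$\omega_\mu(t)\le(h+1)\,(e\,i)^{1/(1+η)}\,j.$$

*The same holds with rows and columns exchanged.*

*Proof.* The hook length formula gives

$$\omega_\mu(t)=\prod_{a<i}\Big(1+\frac1{\mu_a-\mu_i+i-a}\Big)\prod_{b<j}\Big(1+\frac1{\mu'_b-\mu'_j+j-b}\Big).$$

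The second product is at most j. In the first, the factors with i−a ≤ h contribute at most h+1. The factor with i−a = h+y, for y ≥ 1, is at most exp(1/((1+η)y)). ∎

### 5.2 A starting shape

Put Δ_r = {(i,j) : j+2mi ≤ r}.

**Lemma 5.3.** *If r ≡ m (mod 2m), then Δ_r ∈ 𝒮.*

*Proof.* The parts of Δ_r are the numbers mn, with n running over the odd numbers up to some bound. For even m, apply Lemma 2.1. Now let m be odd.

The one-row partition (mn) occurs. By (D), Λ^n(Λ^mV) contains a highest weight vector g_n of weight (1^{mn}). Its monomials correspond to the set partitions of {1,…,mn} into m-sets. The group 𝔖_{mn} permutes these transitively and acts on g_n by the sign. So all of them have nonzero coefficients.

For n = 2h+1 there are m permutations π₁,…,π_m of {0,…,n−1} whose sum is constant. For the first three take x, x+h and −2x−1, reduced modulo n; these sum to 3h. Take the others in pairs x and n−1−x. The sets {1+(l−1)n+π_l(x) : 1 ≤ l ≤ m} form a set partition G_n of {1,…,mn}, and each of them has sum m(mn+1)/2.

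Consider the monomial ⋃G_n in the product of the g_n. For the largest n, the factor g_n must supply n sets with average sum m(mn+1)/2. This is the largest sum available, so it supplies exactly G_n. By induction, the monomial arises in only one way. Hence the product is a nonzero highest weight vector of weight Δ_r′, and (D) finishes the proof. ∎

### 5.3 Typical partitions

Put q = √N and Λ = ⌈log²N⌉.

**Lemma 5.4.** *There are constants 0 < η ≤ 1/(2m) and A ≥ 1 such that a uniformly random partition ν of N has the following properties with probability 1−o(1).*

- **(a)** *ν₁, ℓ(ν) ≤ q log N.*
- **(b)** *For a < i ≤ 2q we have ν_a−ν_i ≥ η(i−a−Λ), and likewise for ν′. For a < i with ν_i ≥ Aq we have ν_a−ν_i ≥ 3(i−a−Λ).*
- **(c)** *For any fixed B > 0, there are at least c_Bq integers x ∈ [Bq,(B+1)q] such that x and x+1 both have multiplicity exactly 2 in ν. Here c_B > 0.*

*Proof.* Part (a) follows from the theorem of Erdős and Lehner [EL] that ν₁ and ℓ(ν) are asymptotic in probability to (√6/2π)·q log N.

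For the rest we use Fristedt's model [F]. Let Z_x be independent with P(Z_x ≥ u) = exp(−πxu/√(6N)) for integers u ≥ 0. The event ΣxZ_x = N has probability ≍ N^{−3/4}, and conditioned on it the Z_x are the multiplicities of the parts of ν. So we may ignore events whose probability for the independent variables is smaller than every power of N.

For x ≥ εq, the variable Z_x is dominated by a geometric variable of mean ρ_ε = 1/(e^{πε/√6}−1). By Chernoff's bound, an interval [x,x+y] with x ≥ εq contains at most 2ρ_εy+Λ parts, except with probability exponentially small in Λ. Take a union bound over x, y ≤ N.

For small ε, the expected number of parts that are at least εq exceeds 3q. So there are at least 2q such parts, except with probability exponentially small in q. This gives the first claim of (b), and conjugation gives it for ν′. For the second claim, choose A with 2ρ_A ≤ 1/3.

Part (c) is Chernoff's bound applied to disjoint pairs {x,x+1}. ∎

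Call ν *typical* if it satisfies (a), (b), and (c) for B = A+4 and B = A+2m+9.

### 5.4 Completion of the proof

Let N = km be large. Call a box *active* if its content is even and lies in [(A+2)q, (A+6)q]. Call two partitions, of any sizes, *equivalent* if they have the same inactive boxes.

No two active diagonals are adjacent, so each equivalence class is a cube. Its coordinates are active boxes that can be added or removed independently. Equivalent partitions differ by at most one box in each row and each column.

Fix a class 𝒞 containing a typical partition of N. All members of 𝒞 satisfy (a) and (b) up to additive constants. Each x in (c) yields two corners whose contents differ by 3, and two addable boxes whose contents differ by 3. Taking B = A+4, we see that the members of 𝒞 of size N have at least cq active corners and at least cq active addable boxes. Here 0 < c ≤ 1 is a constant.

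Put n₁ = ⌈N^{1/3}⌉.

**Claim.** *Let λ ∈ 𝒞 have size N−mn₁. Add to λ a uniformly random set of mn₁ active addable boxes. The result lies in 𝒮 with probability 1−o(1), uniformly in 𝒞 and λ.*

The claim implies Theorem C. Indeed, if λ is uniform in its level of the cube, the result is uniform among the members of 𝒞 of size N. So all but o(1) of those members occur. By Lemma 5.4, the classes considered contain all but o(1) of the partitions of N.

We prove the claim in four steps.

**Step 1: cutting λ into large layers.** Put P = ⌊cq/4⌋. Then λ has at least 2P active corners. They all lie in the first q rows and the first (A+7)q columns. Let Γ be the part of λ weakly below the highest of them and weakly to the right of the leftmost. It is a translated Young diagram in the same region, with at least 2P corners.

The *depth* of a box s ∈ λ is the largest a+b with a, b ≥ 0 and s+(a,b) ∈ λ. The boxes of depth at least p form a partition λ^{(p)}, whose corners are the boxes of depth p. Removing all corners of a diagram lowers the number of corners by at most one, because the removed boxes become addable. So for each p < P, the diagram Γ has at least P boxes of depth p.

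Define a function ψ on λ as follows. Put ψ = 0 on λ^{(P)}. For p < P, split the boxes of depth p into Λ classes, each containing at least ⌊P/Λ⌋ boxes of Γ. Give these classes the values Λ(P−1−p)+1,…,Λ(P−p). Choose the class with the largest value R = ΛP to consist of active corners only. Put

$$\theta(i,j)=\max\{j+2mi,\ \psi(i,j)\},\qquad \Theta_r=\{\theta\le r\},\qquad L_r=\{\theta=r\}.$$

The function θ increases strictly along rows and columns of λ. So each Θ_r is a partition, and all boxes of the *layer* L_r are addable to Θ_{r−1}. By (a), j+2mi < R throughout λ. Hence Θ_R = λ, and L_R consists of active corners.

Choose r₀ ≡ m (mod 2m) with P−2m < r₀ ≤ P. Since λ has at least 2P distinct parts, Δ_{r₀} ⊆ λ^{(P)}. Thus Θ_{r₀} = Δ_{r₀}, which lies in 𝒮 by Lemma 5.3.

Every layer L_r with r₀ < r ≤ R has at least a constant times q/Λ boxes. To see this, put r₁ = (A+7+2m)q.

- If r > r₁, then L_r contains all boxes of Γ with ψ = r.
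- If r ≤ r₁, use (c) with B = A+2m+9. For some constant c′ > 0, the first c′q rows of λ have length at least r₁+q. So the boxes (i, r−2mi) with i ≤ min(c′q, r₀/2m) have depth at least P, and they lie in L_r.

**Step 2: bounds on U.** We first show that there is a constant δ > 0 such that

$$U_\mu(s)\le N^{1-3\delta}\quad\text{for all }s,\text{ whenever }\Theta_{r-1}\subseteq\mu\subseteq\Theta_{r+1}\text{ and }r_0<r<R.\tag{7}$$

For some p ≤ P, such a partition μ differs from Δ_r∩λ^{(p)} by at most two boxes in each row and each column. A corner t = (i,j) of μ has ij ≤ N, so i ≤ q or j ≤ q.

Suppose i ≤ q. For a ≤ i we have

$$\mu_a=\min\Big\{r-2ma,\ \max_{0\le b\le p}(\lambda_{a+b}+b-p)\Big\}+O(1).$$

By (b), each sequence (z_a) inside this minimum and maximum satisfies z_a−z_i ≥ η(i−a)−O(Λ). This inequality is preserved by minima and maxima, so it holds for μ. If j ≤ q, the same argument applies to columns, with ⌊(r−a)/2m⌋ in place of r−2ma.

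Lemma 5.2 and (a) now give ω_μ(t) ≤ N^{1/2+1/(2+2η)+o(1)}. Corners have distinct contents, so summing over them costs a factor O(log N). This proves (7).

We also have a stronger bound inside 𝒞:

$$U_\mu(s)\le N^{5/8+o(1)}\quad\text{if }\mu\in\mathcal C,\ |\mu|\le N,\text{ and }s\text{ is active}.\tag{8}$$

For a corner t of content at least (A+1)q, the second part of (b) allows slope 3 in Lemma 5.2. This gives ω_μ(t) ≤ N^{1/8+1/2+o(1)}. All other corners have d(s,t) ≥ q and total weight at most N, so they contribute at most q.

**Step 3: filling almost all of λ.** Put D = ⌈N^{1/2−δ}⌉, which is much smaller than every layer L_r with r₀ < r ≤ R. By (7) and Lemma 5.1, if a shape as in (7) lies in 𝒮, we can add any prescribed addable box and stay in 𝒮. To do so we also add m−1 suitable boxes from any pool of D other addable boxes.

Suppose μ ∈ 𝒮 and Θ_{r−1} ⊆ μ ⊆ Θ_r, where r₀ < r < R. While more than D boxes of L_r are missing, add m of them, staying in 𝒮. Then add the remaining boxes of L_r one at a time, each together with m−1 boxes of L_{r+1}. A pool is always available: at most 2D boxes of L_{r+1} are blocked by missing boxes, and at most mD have been used. We arrive at μ ∈ 𝒮 with Θ_r ⊆ μ ⊆ Θ_{r+1}.

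Starting from Θ_{r₀}, we thus reach μ ∈ 𝒮 with Θ_{R−1} ⊆ μ ⊆ λ. This μ lies in 𝒞. Since 5/8 < 2/3, the bound (8) now allows pools of size n₁. So we may keep adding missing boxes, m at a time, until μ ∈ 𝒮 lacks only h ≤ n₁ boxes of λ. Note that m divides h.

**Step 4: the random completion.** Add the h missing boxes one at a time. With each, add m−1 boxes chosen uniformly from the unused active addable boxes of λ. Then add further such random boxes, m at a time, until the size is N. The result is λ together with a uniformly random set of mn₁ active addable boxes.

There are O(N^{1/3}) steps. Every intermediate shape lies in 𝒞, and every pool has at least cq/2 boxes. By (8) and Lemma 5.1, a step that starts in 𝒮 leaves 𝒮 with probability at most N^{5/8−1+o(1)}. For the fully random steps, this follows by conditioning on the first box. The total probability of failure is at most

$$N^{1/3-3/8+o(1)}=o(1).$$

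This proves the claim, and with it Theorem C. ∎
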